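# Counting Photons on Merging Field Theoretic Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkani-Hamed and Schmaltz argued that the gauge symmetry on $N$ walls in a confining vacuum is reduced when the walls approach, because the flux strings between them condense. We prove this in 3+1 dimensional $SU(n)$ lattice gauge theory, for all $n$ and $N$. For weakly coupled, monopole-free walls in a strongly coupled bulk, with every gap narrow or wide, exactly $n-1$ massless photons survive on each stack of nearby walls. The relative photons are lost at any bulk coupling. A single tachyon does not describe the merger completely. The vacuum selects $n$ out of $n^2$ degenerate strings and breaks a permutation symmetry, so a sharp transition can persist when monopoles are admitted.

---

Dvali and Shifman proposed that a confining vacuum can trap a photon on a domain wall [1]. Arkani-Hamed and Schmaltz asked what becomes of $N$ such walls in an $SU(2)$ theory when they are pushed together [2]. By comparing the two limiting configurations they argued that $U(1)^N$ shrinks to $U(1)$. They conjectured that the cause is a scalar mode $\phi^{+,-}$ of the stretched flux string, which turns tachyonic. Localization on one wall has since been studied numerically [3] and in dual superconductor and supersymmetric models [4], and systems of several walls have been compared with D-branes at weak coupling [5]. We know of no derivation of the reduction in a confining non-abelian theory.

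There are two reasons not to take it for granted. First, an $SU(2)$ string has no orientation, so $\phi^{+,-}$ has a degenerate partner $\phi^{+,+}$. If both condensed, no photon would remain. Second, monopoles tunnel through the walls [4], and a compact gauge field with one scalar of unit charge need not have a Higgs transition at all [6,7].

In this letter we prove the reduction on the lattice and address both points. The closest earlier results concern five dimensional orbifolds with $SU(2)$ broken to $U(1)$ at the two ends. There the one-loop potential of the pure gauge theory preserves a photon [8]. The discrete symmetry we shall use was found in [9], where it is called stick symmetry, and its breaking has been seen in simulations [9,10]. The Higgs transition of a single non-compact abelian field is known rigorously [11]. Our main tool is reflection positivity [12], used for vacuum selection in the manner of [13]. We first state the results, then treat distant walls and nearby walls, and finally restore the monopoles. The longer estimates are in the appendix.

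The three directions along the walls form a periodic cubic lattice of even side $L$. We send $L\to\infty$, along a subsequence if necessary, before any other limit. The transverse coordinate $z$ is continuous. The bulk is pure $SU(n)$ gauge theory, with evolution in $z$ generated by
$$H=\sum_l C_l-\frac{\lambda}{n}\sum_p {\rm Re\,tr}\,U_p ,\qquad \lambda>0. \tag{1}$$
Here $C_l$ is the Casimir operator of link $l$, equal to 1 in the fundamental representation. Small $\lambda$ is strong coupling, and the string tension at $\lambda=0$ is 1. Let ${\cal K}_d$ be the kernel of $e^{-dH}$ and $\Psi$ the positive ground state of $H$.

The walls are rigid, and break $SU(n)$ to its diagonal subgroup $T=U(1)^{n-1}$. Wall $k$ carries links $u_k\in T$ and field strengths $F_k(p)$. The latter are real traceless diagonal matrices such that $e^{iF_k(p)}$ is the product of the $u_k$ around $p$. We use the norm $|X|^2={\rm tr}X^2$. Monopoles on the walls, which are neglected in [2], are excluded by imposing $dF_k=0$ as in [14].

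Let $d_k>0$ be the width of the gap between walls $k$ and $k+1$, and $\phi_k(x)\in SU(n)$ the Wilson line across it. With $(\phi\cdot u)(xy)=\phi(x)u(xy)\phi(y)^{-1}$, the weight is
$$W=\prod_{k=1}^N e^{-\|F_k\|^2/2g_k^2}\;\Psi(u_1)\Psi(u_N)\prod_{k=1}^{N-1}{\cal K}_{d_k}(u_k,\phi_k\cdot u_{k+1}). \tag{2}$$
It is integrated over $u,\phi$ with Haar measure and summed over $F$. By Trotter's formula, (2) is a limit of ordinary four dimensional lattice theories in which $z$ is sliced. These have the heat kernel action on plaquettes containing the $z$ direction and the Wilson action on the other bulk plaquettes. Hence (2) is reflection positive about lattice planes perpendicular to the walls.

The entry $\phi_{\alpha\beta}$ is a scalar on the walls. It creates a string with the charge of color $\alpha$ at one end and the opposite of the charge of color $\beta$ at the other. For $SU(2)$, $\phi_{11}=\phi^{+,-}$ and $\phi_{12}=\phi^{+,+}$. All $n^2$ strings are degenerate, because the colors can be permuted on each wall separately:
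$$(u_k,F_k)\to w(u_k,F_k)w^{-1},\qquad \phi_k\to w\phi_k,\qquad \phi_{k-1}\to\phi_{k-1}w^{-1}. \tag{3}$$

We count photons with two gauge invariant probes. The first is the flux $\Phi_k$ through an $\ell\times\ell$ square on wall $k$. A free massless photon of coupling $g$ gives it variance $g^2\kappa(\ell)$, where $\kappa(\ell)\sim(2/\pi)\,\ell\log\ell$. A massive photon gives $O(\ell)$.

For the second probe let $m={\rm diag}(1,-1,0,\dots,0)$ and let $S$ be a set of walls. The monopole correlator $G_S(x)$ is the partition function with $dF_k=2\pi m(\delta_0-\delta_x)$ for $k\in S$, divided by the one without monopoles. In a Coulomb phase it has long range order, and the photon is the Goldstone boson [15]. In a Higgs phase it decays exponentially.

Fix $n$, $N$ and the ratios of the $g_k$, and put $g=\max g_k$. Call a gap *narrow* if $d_k\le d_-$ and *wide* if $d_k\ge d_+$. A *stack* is a maximal set of consecutive walls joined by narrow gaps. Lattice distances are in the maximum norm, and $c,C$ denote positive constants. Our results are as follows.

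**(I) Long strings are heavy.** *Given $\eta>0$, let $\lambda$ be small enough and $d_k$ large enough. For every function $O$ of the fields $u,F$ with $|O|\le1$,*
$$\big|\langle\,\phi_k(x)_{\alpha\beta}\,\overline{\phi_k(y)}_{\alpha'\beta'}\,O\,\rangle\big|\le e^{-(1-\eta)d_k|x-y|}. \tag{4}$$

**(II) Short strings condense.** *Given any $\lambda$, take $g$ small enough and then $d_-$ small enough. The choices are uniform for $\lambda\le1$. Whatever the other gaps are, the infinite volume state is an equal mixture of phases related by (3), labelled by one permutation $w_k$ for each narrow gap. In the phase with all $w_k=1$, every narrow gap has*
$$\langle|\phi_k(x)_{\alpha\alpha}|^2\rangle\ge0.9,\qquad \langle|\Phi_k-\Phi_{k+1}|^2\rangle\le C\ell . \tag{5}$$
*If $S$ contains just one of the two walls of a narrow gap, then $G_S(x)\le Ce^{-|x|}$.*

**(III) Each stack keeps $n-1$ photons.** *For such $g$ there are $\lambda_0,d_-,d_+>0$ with the following property. If $\lambda\le\lambda_0$ and every gap is narrow or wide, then $G_S$ has long range order for every stack $S$. In the phase $w_k=1$, as $\ell\to\infty$,*
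$$\langle\Phi_j\otimes\Phi_k\rangle=\begin{cases}\big(g_S^2(\ell)+o(1)\big)\,\kappa(\ell)\,{\bf 1}_{n-1},& j,k\text{ in the same stack }S,\\ 0,&\text{otherwise,}\end{cases} \tag{6}$$
*where $g_S^2(\ell)\ge c>0$ and $1/g_S^2(\ell)\ge\sum_{k\in S}1/g_k^2$.*

For $n=2$ there are thus $N$ photons when all gaps are wide and exactly one when all are narrow. In the second case there are $2^{N-1}$ phases, since either $\phi^{+,-}$ or $\phi^{+,+}$ condenses in each gap.

To begin the proof we isolate the singular part of (2). Let $h_t$ be the heat kernel of $C_l$. By the Feynman–Kac formula, ${\cal K}_t(U,U')$ is $\prod_l h_t(U_l^{-1}U'_l)$ times the average of
$$\exp\Big[\frac\lambda n\sum_p\int_0^t dz\;{\rm Re\,tr}\,U_p(z)\Big]$$
over independent Brownian bridges. A link lies in four plaquettes, so changing one $U_l$ changes the logarithm of this average by at most $8\lambda t$. Also $|\log h_t|\le Ce^{-t}$ for $t\ge1$. We apply these facts to each gap with $d_k\le1$, and to the layers of thickness $t$ next to the walls in the other gaps and the two outer regions. The result is
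$$W=W_0\,e^{\cal R},\qquad W_0=\prod_k e^{-\|F_k\|^2/2g_k^2}\prod_{k:\,d_k\le1}\ \prod_l h_{d_k}(P_k(l)), \tag{7}$$
where $P_k=u_k^{-1}(\phi_k\cdot u_{k+1})$. Changing one variable $u$ or $\phi$ changes ${\cal R}$ by at most
$$\delta=C(\lambda t+e^{-t}). \tag{8}$$
Here $t\ge1$ is any number not exceeding any of the $d_k$ that are larger than 1.

Consider first a wide gap. Following the strategy of [16], cut it into layers of equal thickness $t\in[t_0,2t_0]$ and fix the links on the cuts and on the walls. The layers are then independent, and $\phi_k$ is the product of their Wilson lines.

In one layer, generate each bridge from its endpoints and an independent random number. The weight becomes a product of link and plaquette factors, each between $e^{-\delta}$ and $e^{\delta}$. Write each factor as $e^{-\delta}$ plus a non-negative remainder, and call it open when the remainder is chosen. Given all the fields, factors are open independently with probability at most $2\delta$. Two sites are therefore joined by open factors with probability at most $(C\delta)^{|x-y|}$.

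If they are not joined, we can multiply the Wilson lines on the cluster of $x$ by a nontrivial central element without changing the weight. Such terms contribute nothing to $\phi(x)\otimes\overline{\phi(y)}$, whose average in the layer thus has operator norm at most $(C\delta)^{|x-y|}$. For $t_0$ large and then $\lambda$ small, $C\delta\le e^{-(1-\eta)t}$. Multiplying over the layers proves (I). The same bound gives an area law for bulk Wilson loops extended in $z$.

Now let the walls be close. The factor $h_{d_k}(P_k)$ forces $\phi_k$ to be nearly covariantly constant, but at $u=1$ every constant $\phi_k$ does equally well. Entropy decides among them. Let ${\cal N}\subset SU(n)$ consist of the matrices with one nonzero entry in each column. Its $n!$ components are labelled by permutations. If $\phi_k\in{\cal N}$, the condition $P_k\approx1$ freezes only $n-1$ combinations of $u_k$ and $u_{k+1}$. Otherwise it freezes at least one more.

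To exploit this we use the chessboard estimate [12]. For non-negative functions $f_i$ of the fields in distinct unit cubes, it states that $\langle\prod f_i\rangle\le\prod\mathfrak z(f_i)$. Here $\mathfrak z(f)^{L^3}$ is the expectation of the product of the reflected copies of $f$ over all cubes. Write $|P|$ for the distance from $P$ to 1. In the appendix we show that for $g\le1$ and large $L$,
$$\begin{aligned}
\mathfrak z\big(|P_k(l)|>\rho\sqrt{d_k}\big)&\le Ae^{-c\rho^2},\\
\mathfrak z\big({\rm dist}(\phi_k(x),{\cal N})>\rho\sqrt{d_k}\big)&\le A\rho^{-1/8},\\
\mathfrak z\big(|F_k(p)|>1\big)&\le Ae^{-c/g^2},\\
\mathfrak z\big(e^{i(F_k(p)_{\alpha\alpha}-F_k(p)_{\beta\beta})}\in I\big)&\le A|I|^{1/4}.
\end{aligned} \tag{9}$$
The first two lines assume $d_k\le1$. In the last, $\alpha\ne\beta$ and $I$ is any arc. The constant $A=C_\lambda\, g^{-3(n-1)N}$ is independent of the gaps, and $C_\lambda$ is bounded for $\lambda\le1$.

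Fix a small $\epsilon_0$ depending on $n$. Call a cube *good* if $|F_j|\le1$ on its faces for all walls and if, for every narrow gap, $|P_k|\le\epsilon_0$ on its edges and ${\rm dist}(\phi_k,{\cal N})\le\epsilon_0$ at its corners. All corners of a good cube then have the same permutation label. Taking $g$ and then $d_-$ small, (9) shows that any $s$ given cubes are bad with probability at most $\zeta^s$, where $\zeta$ is as small as we please.

The Peierls argument now applies (the geometric facts are in [17]). There is a unique infinite face-connected set of good cubes, and its complement consists of finite islands. The probability that a given cube lies in an island of diameter at least $R$ is at most $\zeta'e^{-R}$, where $\zeta'\to0$ with $\zeta$.

Let $w_k$ be the labels of the infinite set. By (3) all their values are equally likely. They are invariant under lattice symmetries and can be read off in any half-space. Conditioning on $w_k=1$ therefore preserves lattice symmetry and reflection positivity, and it increases probabilities by at most $(n!)^N$. This defines the phases and gives the first inequality in (5).

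We next show that the phases of the condensed strings are eaten. When $\phi_k(x)$ is within $\epsilon_0$ of $T$, let $\tau(x)$ be the nearest point of $T$. If this holds at both ends of a link and $|P_k|\le\epsilon_0$, define the small, gauge invariant field $b_0$ by
$$e^{ib_0(xy)}=u_k(xy)^{-1}\,\tau(x)\,u_{k+1}(xy)\,\tau(y)^{-1}. \tag{10}$$
On other links put $b_0=0$. The two-form $\omega=F_{k+1}-F_k-db_0$ is closed. On a face of a good cube with label 1 we have $e^{i\omega}=1$ and $|\omega|<2\pi$, so $\omega=0$.

Split the support of $\omega$ into connected pieces, calling two plaquettes adjacent when they are faces of one cube. Each piece is closed and lies in one island. It therefore equals $db$ for a one-form $b$ supported in the smallest box containing the cubes it touches. Choose the $b$ of least norm, a rule which respects reflections, and let $b_R$ be the sum of these forms over the pieces of diameter $R\ge1$. Then
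$$F_{k+1}-F_k=\sum_{R\ge0}db_R . \tag{11}$$
The value $b_R(l)$ depends only on fields within distance $C(R+1)$ of $l$. For $R\ge1$ it is bounded by a power of $R$ times the sum of $|\omega|$ over that region, and it vanishes unless an island of diameter at least $R$ meets the region. All moments of $F$ are bounded, by (12) below. Hence $\|b_R(l)\|_2\le Ce^{-cR}$, where $\|\cdot\|_2$ is the root mean square.

Let $s_j$ be the sum of $b_R$ over $j$ consecutive links of a straight line. Cut a segment of length $2j$ by the perpendicular plane through its midpoint, and omit the $C(R+1)$ links nearest the plane on each side. Reflection reverses the direction of the links, so the two remaining sums are *minus* each other's mirror images. Their correlation is non-positive by reflection positivity. Thus
$$\|s_{2j}\|_2\le\sqrt2\,\|s_j\|_2+C(R+1)e^{-cR}.$$
Iteration gives $\|s_j\|_2\le C(R+1)e^{-cR}\sqrt j$ when $j$ is a power of two, and binary expansion extends this to all $j$. Summing over $R$ and over the four sides of the square, (11) gives the second inequality in (5).

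For the last claim of (II), insert the monopoles and count their two cubes as bad. If the bad cluster containing $0$ had diameter less than $|x|-C$, it would be enclosed by faces of good cubes with a common label $w$, with $x$ outside. On these faces $F_k-wF_{k+1}w^{-1}$ is exact, so its total flux vanishes. This contradicts the presence of a monopole on just one of the two walls. A chain of at least $|x|-C$ bad cubes must therefore start at $0$.

Apply the chessboard estimate with the condition on $dF$ included in the function attached to each cube. A monopole cube costs at most $A$, because the upper bounds behind (9) do not use $dF=0$. This gives $G_S(x)\le CA^2(C\zeta)^{|x|-C}$ and completes (II). Relative magnetic flux is confined, which is the Meissner effect of the string condensate.

It remains to show that the other photons survive. This is harder, because the off-diagonal strings are charged under them and have no classical mass. In the appendix we prove three inequalities valid for all $\lambda$ and $d_k$, with constants depending on the $g_k$:
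$$\Big\langle\exp\sum_k(F_k,j_k)\Big\rangle\le\exp\sum_k\tfrac12 g_k^2\|j_k\|^2, \tag{12}$$
$$0\le\hat G_S(p)\le C_1/|p|^2\qquad(p\ne0), \tag{13}$$
$$\langle|\Phi_k|^2\rangle\ge c\,\mu_S^2\,\ell\log\ell-C\ell\qquad(k\in S). \tag{14}$$
Here $\mu_S=\liminf_L\hat G_S(0)/L^3$ measures the long range order. We also prove that when every gap is narrow or wide and $S$ is a stack, there is a $\gamma>0$, *independent of $x$*, such that
$$G_S(x)\ge\gamma\quad\text{once $d_-$ and $\delta$ are small enough, depending on $x$.} \tag{15}$$

The infrared bound (13) turns this finite distance statement into long range order. Average $G_S(x-y)$ over $x,y$ in a box of side $R_0$. By (13), the average is at most $\hat G_S(0)/L^3+CC_1/R_0$. Choose $R_0$ so that the last term is below $\gamma/2$. Only finitely many separations now occur. Taking $t=d_+$ in (8), we can satisfy (15) for all of them by making $d_-$ small, $d_+$ large and then $\lambda$ small. Hence $\mu_S\ge\gamma/2$.

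By (14), $\langle|\Phi_k|^2\rangle\ge c\,\ell\log\ell$ for large $\ell$. This holds in each phase, since $|\Phi_k|$ is invariant under (3). Define
$$\Phi_S=\frac{\sum_{k\in S}g_k^{-2}\Phi_k}{\sum_{k\in S}g_k^{-2}},\qquad g_S^2(\ell)=\frac{\langle|\Phi_S|^2\rangle}{(n-1)\kappa(\ell)} .$$
By (5), $\|\Phi_k-\Phi_S\|_2=O(\sqrt\ell)$ for $k\in S$. In the phase $w_k=1$ the colors can still be permuted on each stack as a whole, and permutations act irreducibly on traceless diagonal matrices. This gives (6) with $g_S^2\ge c$.

The rule $1/g_S^2=\sum_k1/g_k^2$ served as a consistency check in [2]. We obtain it as an inequality that includes all fluctuations. In a single phase, (12) holds with an extra factor $(n!)^N$. For $j$ of finite support, reflection positivity bounds the square of its left side by the same expectation with a disjoint mirror copy of $j$ added. Repeating this $i$ times reduces the extra factor to $(n!)^{N/2^i}$, so (12) holds in each phase unchanged.

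Expand it to second order in $j$. Since $dF=0$, the flux through the square can be measured with any finitely supported two-form having the same boundary as the square. The infimum of the squared norms of these forms is $\kappa(\ell)$. Applied to $\Phi_S$ this gives $g_S^2\le(\sum_{k\in S}g_k^{-2})^{-1}$ and completes (III).

Finally, let us admit monopoles by dropping $dF_k=0$. The first two bounds in (9) still hold, for any $g_k$, with a new $A$. Defining good cubes without the condition on $F$, we find as before that (3) is broken across every sufficiently narrow gap.

Compare this with two walls at large $g_k$, small $\lambda$ and large separation. The weight of a wall plaquette, summed over $F$, is then constant up to a factor close to 1. Include these factors for the first wall in the expansion into open factors, together with the two layers touching that wall. The transformation (3) can now be made on one cluster alone. The correlation of $|\phi_{11}|^2-1/n$ between two sites is therefore bounded by the exponentially small probability that they are joined.

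A phase transition must then separate large from small $d$. At the same strong wall coupling, the effective theory containing only $\phi^{+,-}$ has no transition [6,7]. The second string therefore changes the phase diagram.

These are lattice results, and (I) and (III) need a strongly coupled bulk. We have not treated intermediate separations. In particular we do not determine whether the string mass passes continuously through zero, as suggested in [2], or jumps.

## Appendix

Here we derive (9) and (12)–(15). Put $r=n-1$ and $D=n^2-1$. We use the standard heat kernel bounds [18], valid for $t\le1$,
$$c\,t^{-D/2}e^{-C|P|^2/t}\le h_t(P)\le C\,t^{-D/2}e^{-c|P|^2/t}. \tag{16}$$
We also use the limit $h_t(e^{i\sqrt tX})/h_t(1)\to e^{-\nu|X|^2}$ as $t\to0$, which is uniform for bounded $X$. Here $\nu>0$ is a constant.

*The bounds (9).* By (8) with $t=1$, replacing $W$ by $W_0$ changes $\mathfrak z$ by at most a factor $C_\lambda$. Group the walls into chains joined by gaps with $d_k\le1$.

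For a lower bound on the partition function, restrict the first wall of each chain to $u=e^{ia}$, $F=da$ with $|a|\le g$. Restrict each $\phi_k$ to lie within $\sqrt{d_k}$ of a point $\tau\in T$. Take $u_{k+1}$ from (10) with $|b_0|\le g\sqrt{d_k}$, and put $F_{k+1}=F_k+db_0$. Then $|F|\le Cg$, $dF=0$ and $|P_k|\le3\sqrt{d_k}$. In gap $k$ a site contributes $c\,d_k^{(D-r)/2}$ and each of its three links contributes $c\,g^rd_k^{(r-D)/2}$. Hence
$$Z_0^{1/L^3}\ge c\,g^{3rN}\prod_{d_k\le1}d_k^{\,r-D}. \tag{17}$$

For upper bounds, drop $dF=0$ and sum over $F$ at fixed $u$, which costs $C$ per site. Use (16). On each link in directions 2 and 3, integrate the $u$'s from both ends of a chain toward any chosen wall. Each gap gives $Cd_k^{(r-D)/2}$, uniformly in the other variables. Then integrate the $\phi_k$ successively along the lines in direction 1, at a cost $C$ each. One factor $d_k^{-D/2}$ is left over per line, and it disappears from the $L^3$-th root as $L\to\infty$. We obtain $C\prod d_k^{\,r-D}$ per site, whose ratio to (17) accounts for $A$.

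The reflected copies of the first event in (9) occupy $L^3/4$ links, and each gains $e^{-c\rho^2}$ from (16). Those of the third occupy $L^3/2$ plaquettes, and each gains $e^{-c/g^2}$. For the fourth, leave wall $k$ to be integrated last. The event occupies all plaquettes in $L/2$ parallel planes. Under Haar measure their phases are independent and uniform, apart from one relation per plane, so all but one in each plane gain a factor $|I|/2\pi$.

The second event occupies $L^3/8$ sites. On the link leaving each of them in direction 2, integrate toward gap $k$ and then over both $u_k$ and $u_{k+1}$. We claim that
$${\rm vol}\{(u,u')\in T^2:\ |u^{-1}\phi u'\phi'^{-1}|\le s\}\le \frac{Cs^{r+1}}{{\rm dist}(\phi,{\cal N})} .$$
Indeed, the ratio $(v,v')$ of two elements of this set satisfies $|\phi_{\alpha\beta}||v_\alpha-v'_\beta|\le Cs$ for all $\alpha,\beta$. Some column of $\phi$ has two entries, in rows $\alpha\ne\alpha'$, of modulus at least $c\,{\rm dist}(\phi,{\cal N})$. So $v_\alpha/v_{\alpha'}$ lies in an arc of length $Cs/{\rm dist}(\phi,{\cal N})$. Given $v$, the variable $v'$ lies in a ball of volume $Cs^r$, which proves the claim. Each of the $L^3/8$ sites thus gains $C/\rho$.

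*The inequalities (12)–(14).* We work with $z$ sliced and remove the slicing at the end. No constant depends on it. Choose a lattice direction as time. On gauge invariant states the transfer matrix is ${\cal T}=K^{1/2}VK^{1/2}$, where $V$ multiplies by the weights of the plaquettes at fixed time and $K$ is a product of convolutions. On bulk links these are strictly positive operators [6]. On wall $k$ the convolution is the Gaussian average, with variance $g_k^2$, of the shifts $(u,F)\to(ue^{i\varepsilon},F+d\varepsilon)$. Here $\varepsilon$ is the field strength on timelike plaquettes. This operator is also strictly positive.

Let $Z(f)$ be the partition function with $\|F_k\|^2$ replaced by $\|F_k-f_k\|^2$. The timelike components of $f$ insert unitary shifts that commute with $K$. Hölder's inequality for traces removes them. It bounds $Z(f)$ by a geometric mean of quantities $Z(f')$, each with $f'$ supported on plaquettes of one orientation. Choosing a new time direction within those plaquettes and repeating gives $Z(f)\le Z(0)$. This is (12), with $f_k=g_k^2j_k$.

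Let $M_{\bf x}$ shift $F_k$ by $2\pi m$ on the spatial plaquette ${\bf x}$, for all $k\in S$. These unitary operators commute with each other and with $K$, and
$$G_S(t,{\bf x})=Z^{-1}\,{\rm Tr}\big(M_{\bf x}^\dagger{\cal T}^tM_{\bf 0}{\cal T}^{L-t}\big).$$
Put $M({\bf p})=L^{-1}\sum e^{i{\bf px}}M_{\bf x}$. Let $M_{ij}$ be its matrix elements between eigenvectors $\psi_i$ of ${\cal T}$, with eigenvalues $\theta_i>0$. Since $G_S$ is even, $\hat G_S$ is real. Sum the geometric series in $t$, take the real part and use $[M^\dagger,M]=0$. This gives
$$\hat G_S(p_0,{\bf p})=\frac1{2Z}\sum_{ij}|M_{ij}|^2\,\frac{(\theta_j^L-\theta_i^L)(\theta_j^2-\theta_i^2)}{\theta_i^2+\theta_j^2-2\theta_i\theta_j\cos p_0}.$$
Every term is non-negative, and the denominator is at least $2\theta_i\theta_j(1-\cos p_0)$. Thus
$$2(1-\cos p_0)\,\hat G_S\le\frac1{2Z}\sum_{ij}|M_{ij}|^2(\theta_j^L-\theta_i^L)\Big(\frac{\theta_j}{\theta_i}-\frac{\theta_i}{\theta_j}\Big). \tag{18}$$

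The vectors $\theta_i^{-1/2}V^{1/2}K^{1/2}\psi_i$ form an orthonormal eigenbasis of $V^{1/2}KV^{1/2}$. In this basis $Y=V^{-1/2}M({\bf p})V^{1/2}$ has elements $(\theta_j/\theta_i)^{1/2}M_{ij}$. The first term on the right of (18) is therefore $\frac12\langle[Y^\dagger,Y]\rangle$. The second is the same with $M^\dagger$ in place of $M$.

The operator $Y_{\bf x}=V^{-1/2}M_{\bf x}V^{1/2}$ involves only the field strengths at ${\bf x}$, so different sites commute. Using (12),
$$\langle[Y^\dagger,Y]\rangle\le\langle Y_{\bf 0}^\dagger Y_{\bf 0}\rangle=\Big\langle\exp\sum_{k\in S}\frac{|F_k+2\pi m|^2-|F_k|^2}{2g_k^2}\Big\rangle\le\exp\sum_{k\in S}\frac{8\pi^2}{g_k^2}.$$
Choosing time along the largest component of $p$ proves (13).

For (14) we use the uncertainty relation form of Goldstone's theorem [19], in the state ${\cal T}^L/Z$. Summing (13) over $p_0$ gives
$$\Sigma({\bf p})\equiv\langle M({\bf p})^\dagger M({\bf p})\rangle\le C/|{\bf p}|\quad({\bf p}\ne0),\qquad \Sigma(0)/L^2\ge\hat G_S(0)/L^3 .$$
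Let $B_{\bf x}=\frac12{\rm tr}\,mF_k({\bf x})$, so that $[B_{\bf x},M_{\bf y}]=2\pi\delta_{\bf xy}M_{\bf y}$. Put $B({\bf p})=L^{-1}\sum e^{-i{\bf px}}B_{\bf x}$ and $O=M({\bf p})M(0)^\dagger/L$. Then
$$\langle[B({\bf p}),O]\rangle=2\pi L^{-2}\big(\Sigma(0)-\Sigma({\bf p})\big).$$
Since $\|M(0)/L\|\le1$, we have $\langle O^\dagger O\rangle=\langle OO^\dagger\rangle\le\Sigma({\bf p})$. The Schwarz inequality gives $\langle B({\bf p})^\dagger B({\bf p})\rangle\ge c(\mu_S^2-o(1))|{\bf p}|$. As $L\to\infty$ the mean square flux through the square is therefore at least
$$c\,\mu_S^2\int d^2p\;|{\bf p}|\,\frac{\sin^2(p_1\ell/2)\sin^2(p_2\ell/2)}{p_1^2\,p_2^2}\ \ge\ c\,\mu_S^2\,\ell\log\ell .$$

This flux is inserted between two factors $K^{1/2}$. Splitting $\varepsilon$ into two independent Gaussian halves shows that it equals the average of the Euclidean fluxes at the two adjacent times, plus an independent noise summed around the perimeter. The noise has variance $O(\ell)$, and (14) follows.

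*The bound (15).* Assume $\lambda\le1$. Constants may now depend on the $g_k$, but not on $x$. Choose a finitely supported real two-form $f$ with $df=2\pi(\delta_0-\delta_x)$ and $\|f\|^2\le C$. This is possible because the lattice Coulomb energy is bounded in three dimensions. Subtracting a Dirac string from $f$ gives a finitely supported $a$ with $da\equiv f$ mod $2\pi$. The maps
$$\Theta_\pm:\quad u_k\to u_ke^{\pm iam},\qquad F_k\to F_k\pm fm\qquad(k\in S)$$
preserve the measure and create the monopole pair. By (3) the sign is immaterial, so $G_S(x)=\langle W\circ\Theta_\pm/W\rangle$ for either sign.

Let $Q$ be a box centered at 0 whose side $R$ is much larger than the support of $a$. Let $\partial Q$ be the set of sites adjacent to it. Define an event $E$ by requiring, for every gap inside $S$, that
$$\phi_k=\tau\,e^{i\sqrt{d_k}X_k},\qquad |X_k|\le R^{20}\ \text{on }\partial Q,\qquad|X_k|\le\rho\ \text{in }Q,$$
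and that $|b_0|\le\rho\sqrt{d_k}$ on all links touching $Q$. Here $\tau\in T$, and $X_k$ is hermitian with zero diagonal. Take $R$ large, then $\rho$ large, then $d_-$ small. By the first two lines of (9), with probability at least $\frac12$ these conditions hold after a transformation (3). Hence $E$ has probability at least $q_0=\frac12(n!)^{-N}$.

The maps $\Theta_\pm$ leave $\tau$, $X_k$ and $b_0$ unchanged. On $E$, as $d_-\to0$, Haar measure becomes proportional to $d\tau\,dX_k$, and with $u=u_{k+1}(yy')$,
$$\frac{h_{d_k}(P_k(yy'))}{h_{d_k}(1)}=(1+o(1))\exp\Big[-\nu|b_0|^2/d_k-\nu\,|u^{-1}X_k(y)u-X_k(y')|^2\Big].$$
As $\delta\to0$, the factor $e^{\cal R}$ becomes independent of the finitely many variables in $Q$.

Integrate over the $X_k$ in $Q$ with everything else fixed. Let $I_0$ and $I_\pm$ be the unrestricted Gaussian integrals before and after applying $\Theta_\pm$. For large $\rho$ the restricted integrals exceed half of these, uniformly in $u$ and in the allowed boundary values. Average over the two signs and bound the arithmetic mean by the geometric mean. The terms linear in $F$ cancel, leaving
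$$G_S(x)\ge\tfrac14\exp\Big[-\|f\|^2\sum_{k\in S}g_k^{-2}\Big]\,\big\langle 1_E\,e^{\Delta/2}\big\rangle,\qquad\Delta=\log\frac{I_+I_-}{I_0^2}. \tag{19}$$
It suffices to show that $|\Delta|\le C$ on $E$, apart from an event of probability $q_0/2$.

The Gaussian integral factorizes over gaps and pairs $\alpha<\beta$. Each factor describes a complex scalar with link phases $U=u_\alpha^{-1}u_\beta$, which $\Theta_\pm$ shifts by an integer multiple of $a$. Up to a factor unaffected by $\Theta_\pm$, it equals
$$\det(1-\Gamma)^{-1}\exp\big[J^\dagger(1-\Gamma)^{-1}J\big]. \tag{20}$$
Here $\Gamma$ is the hopping matrix on $Q$, with entries $U/6$. The source $J$ is supported at the edge of $Q$, and $\|J\|^2\le CR^{42}$ on $E$.

The fluctuating flux gives $1-\Gamma$ a gap. More precisely, add any non-random phases to $U$ and restrict $\Gamma$ to a part of $Q$ of diameter at most $3j$. Then
$$\|\Gamma\|\le1-cj^{-2/5}\quad\text{except with probability }Ce^{-cj^{3/10}}. \tag{21}$$
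For $j\ge R^5$ the Dirichlet condition on $Q$ already implies this. Otherwise cover the region with disjoint boxes of side $s\simeq j^{1/10}$, $s\ge2$. Fix $\epsilon$ with $A(2\epsilon)^{1/4}\le\frac12$. By the last line of (9), except with probability $Cj^32^{-cs^3}$, each box has a plaquette whose flux is at least $\epsilon$ away from $2\pi{\bf Z}$.

For a function $\psi$, let ${\cal E}=\sum|U\psi(y)-\psi(y')|^2$, summed over the links of one box. Transport around that plaquette gives $|\psi|^2\le C{\cal E}/\epsilon^2$ at one of its corners. Transport from there gives $|\psi|^2\le Cs{\cal E}$ throughout the box. Thus ${\cal E}\ge cs^{-4}\sum|\psi|^2$, and summing over boxes gives $1-\Gamma\ge cj^{-2/5}$. The lattice is bipartite, so the spectrum of $\Gamma$ is symmetric and (21) follows.

Expand the exponent in (20) in powers of $\Gamma$. Only walks of length at least $R/2$ can go from the edge of $Q$ to the support of $a$ and back. By (21) with $j=R$, with probability tending to 1 the exponent changes under $\Theta_\pm$ by at most $CR^{43}e^{-cR^{3/5}}$. This tends to zero as $R\to\infty$.

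For the determinant, write
$$-\log\det(1-\Gamma)=\sum_{j\ge2}\frac1j\sum_{y\in Q}\Gamma^j(y,y).$$
The term $\Gamma^j(y,y)$ depends only on the fluxes mod $2\pi$ within distance $j$ of $y$. In that box, axial gauge replaces $a$ by a non-random $a'$ with $|a'|\le Cjf_{y,j}$, where $f_{y,j}$ is the maximum of $|f|$ in the box. Let $\Gamma_s$ be the hopping matrix restricted to the box, with the shift $sa'$. The second difference of $\Gamma^j(y,y)$ that enters $\Delta$ is at most
$$\int_{-1}^1ds\,\big|\partial_s^2\,\Gamma_s^j(y,y)\big|\le Cj^4f_{y,j}^2\int_{-1}^1ds\,\|\Gamma_s\|^{j-2}.$$
By (21), $\langle\|\Gamma_s\|^{j-2}\rangle\le Ce^{-cj^{3/10}}$ for each $s$. Also $\sum_yf_{y,j}^2\le Cj^3\|f\|^2$. The mean absolute contribution of the determinants to $\Delta$ is therefore at most
$$C\|f\|^2\sum_jj^6e^{-cj^{3/10}}\le C,$$
independently of $x$, $R$ and $\rho$. Markov's inequality gives the required bound on $\Delta$, and (19) gives (15).
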